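\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{The treewidth of critical and near-critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the treewidth of planar Bernoulli percolation in a box of side $n$ at the critical point, the case left out by a theorem of Li and M\"uller. It is $\sqrt{\ln n}$, as in the subcritical phase, although the clusters now have polynomial size. Through the whole transition the order is $\sqrt{\ln n}+n/L(p)$, where $L(p)$ is the supercritical correlation length, and for fixed $p>p_c$ we identify the leading constant. We also show that the random geometric graph on $N$ points has treewidth asymptotic to $\ln N/\ln\ln N$ up to and including the critical radius.
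\end{abstract}

\maketitle

\section{Introduction}

The treewidth of a graph \cite{RS} measures how well it can be taken apart by repeatedly removing small sets of vertices. It controls the cost of exact computation. On a graph of treewidth $w$, ground states and partition functions of spin systems can be computed with an overhead exponential in $w$ only, and so can the outcome of a measurement-based quantum computation \cite{MS}. The $n\times n$ grid has treewidth $n$. It is natural to ask how much of this survives when its edges or vertices are removed at random.

Away from the percolation threshold the answer is known. For bond percolation on the $n\times n$ grid, Li and M\"uller \cite{LM} proved that the treewidth has order $\sqrt{\ln n}$ when $p<\frac12$ and order $n$ when $p>\frac12$. For the random geometric graph on $N$ points, Mitsche and Perarnau \cite{MP} obtained the order $\ln N/\ln\ln N$ below the critical radius. They conjectured the order $\sqrt N$ at every fixed radius above it, and this was proved in \cite{LM}. In quantum information, Browne \textit{et al.} \cite{Browne} showed that a square lattice cluster state with randomly missing qubits can be simulated classically below the site percolation threshold, and is a universal resource above it. None of these results covers the threshold itself, and we know of no later work which does.

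The critical point is different because the clusters are large. Below the threshold they have $O(\ln n)$ vertices, and a planar graph on $m$ vertices has treewidth $O(\sqrt m)$. At the threshold this argument only gives a power of $n$. On the other hand, critical clusters have long been pictured as finitely ramified fractals \cite{GAMK}, and this picture underlies efficient enumeration algorithms \cite{FJ}. It is quantified by critical first-passage percolation \cite{CCD}: a dual path can go from the center of the box to its boundary while cutting only $O(\ln n)$ open edges. Through outerplanarity, such estimates point to a bound $O(\ln n)$ on the treewidth. This is still too large, because a passage time adds up the contributions of all scales.

In this article we show that the treewidth only sees the worst scale, and we find its order for all values of the parameter. The proofs have two ingredients: (1) a deterministic \textbf{descent through nested separators}, which bounds the treewidth by the largest number of disjoint paths crossing a single annulus; and (2) a \textbf{large deviation estimate} for this number, uniform in the scale.

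\subsection{Outline and main results}

\subsubsection{The models}

We consider Bernoulli bond or site percolation on $\ZZ^d$ with parameter $p$ and threshold $p_c$. Let $G$ be the graph formed by the open edges, or induced by the open sites, and $G_n$ its restriction to $\Lambda_n=\{1,\ldots,n\}^d$. Treewidth is denoted $\tw$ and its definition is recalled in Section~\ref{S2}. All lattice statements hold for both the bond and the site model. We fix $p_0>0$ once and for all, and always assume $p\geq p_0$.

\begin{notation}
For random variables $A_n$ and numbers $B_n$, we write $A_n\asymp B_n$ if there are constants $0<c<C$ such that $\PP[cB_n\leq A_n\leq CB_n]\to1$.
\end{notation}

\subsubsection{Critical behavior}

Our main result describes both tails of the treewidth at and below the threshold.

\begin{theorem}\label{Tcrit}
Let $d=2$ and $p_0\leq p\leq p_c$. There are $c,C>0$, depending only on $p_0$, such that for $C\leq k\leq cn$,
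$$
\exp\big(-n^2e^{-ck^2}\big)\leq\PP\big[\tw(G_n)<k\big]\leq\exp\big(-n^2e^{-Ck^2}\big).
$$
In particular $\tw(G_n)\asymp\sqrt{\ln n}$ at $p=p_c$. Moreover, for each $\varepsilon>0$, with probability tending to $1$, every cluster of $G_n$ of diameter at least $n^{\varepsilon}$ has treewidth of order $\sqrt{\ln n}$.
\end{theorem}

Thus the treewidth of a macroscopic critical cluster is explained, up to a constant factor, by the largest fully open square that it happens to contain. To describe the transition to linear growth, let $L(p)$ be the first scale at which long rectangles are crossed with probability close to $1$ (Definition~\ref{DefL}). It is finite if and only if $p>p_c$.

\begin{theorem}\label{Tnear}
Let $d=2$. For any sequence $p_n\in[p_0,1]$, the graph $G_n$ sampled with parameter $p_n$ satisfies
$$
\tw(G_n)\asymp\sqrt{\ln n}+\frac{n}{L(p_n)},
$$
with constants depending only on $p_0$. For fixed $p>p_c$, we have $\tw(G_n)/n\to\nu(p)$ in probability, where $\nu(p)>0$ is also the limit of $n^{-1}$ times the maximal number of vertex-disjoint left-right crossings of $G_n$.
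\end{theorem}

The treewidth therefore keeps its subcritical order until $L(p)$ falls below $n/\sqrt{\ln n}$, which is outside the usual critical window $L(p)\gtrsim n$. The upper bounds do not use planarity, and give the following in any dimension.

\begin{theorem}\label{Thigh}
Let $d\geq2$. Assume that the probability of an open path from $[-r,r]^d$ to the boundary of $[-2r,2r]^d$ is bounded away from $1$, uniformly in $r\geq1$. Then $\tw(G_n)\asymp(\ln n)^{(d-1)/d}$. The assumption holds for every $p<p_c$.
\end{theorem}

In the continuum the method gives the leading constant. Let $\Gamma_{N,\rho}$ be the graph on $N$ independent uniform points of $[0,\sqrt N]^2$, two of which are adjacent when their Euclidean distance is at most $\rho$. Let $\rho_c$ be the critical radius.

\begin{theorem}\label{Trgg}
For every fixed $0<\rho\leq\rho_c$, we have in probability
$$
\frac{\ln\ln N}{\ln N}\,\tw(\Gamma_{N,\rho})\longrightarrow1.
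$$
\end{theorem}

As a consequence of Theorem~\ref{Tnear}, the faulty cluster states of \cite{Browne} can be simulated in polynomial time at the threshold and slightly above it (Corollary~\ref{Calgo}).

Two things are not proved here. We do not show that $\tw(G_n)/\sqrt{\ln n}$ converges at $p_c$. And at $p=p_c$ with $d\geq3$, Theorem~\ref{Thigh} is conditional: its assumption is the hyperscaling postulate of \cite{BCKS}, which is expected to hold for $d<6$.

\subsubsection{Steps of the proofs}

Section~\ref{S2} is deterministic. By the duality theorem of Seymour and Thomas \cite{ST}, a large treewidth is witnessed by a bramble. If every annulus has a small separator, the bramble can be followed from each dyadic scale to the next, and the separators of the earlier scales are discarded on the way (Proposition~\ref{Pdescent}).

Section~\ref{S3} estimates the number of disjoint crossings of one annulus. We cut the annulus into thin shells, each of which must carry all the crossings, and optimize over their thickness. This use of independent thin layers follows Aizenman's bound on the number of spanning clusters \cite{Aiz}. Section~\ref{S4} combines the two estimates.

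The planar results are completed in Section~\ref{S5}, using the classical block construction at the correlation length \cite{K82,CCD}. Section~\ref{S6} contains the two sharp asymptotics. The supercritical one uses the duality between flows and first-passage percolation of Grimmett and Kesten \cite{GK}. The crossing estimates that we quote are collected in Appendix~\ref{AppA}.

\section{Properties of general graphs in Euclidean space}\label{S2}

\subsection{Definitions}

\subsubsection{Treewidth and brambles}

A \emph{tree decomposition} of a finite graph $H$ is a family of vertex sets, called bags, indexed by the nodes of a tree. Each edge must lie in some bag, and the bags containing a given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(H)$ is the least possible size of the largest bag, minus one. It does not increase when passing to a subgraph.

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of non-empty connected vertex sets which pairwise touch. Its \emph{order} is the least size of a vertex set meeting all its members.

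\begin{theorem}\cite{ST}\label{TST}
The maximal order of a bramble in $H$ is $\tw(H)+1$.
\end{theorem}

The complete graph on $m$ vertices has treewidth $m-1$, and the $m\times m$ grid has treewidth $m$ for $m\geq2$. The grid $\{1,\ldots,m\}^d$ has treewidth at least $\frac{2}{9d}m^{d-1}-1$, see \cite[Section 4]{BRS}.

\subsubsection{Flows}

We write $|x|$ for the supremum norm on $\RR^d$ and $B(x,r)$ for the closed ball. A \emph{graph in $\RR^d$} is a graph whose vertex set is a locally finite subset of $\RR^d$, and whose edges $uv$ satisfy $|u-v|\leq1$.

\begin{definition}
For a graph $H$ in $\RR^d$ and $r\geq1$, the \emph{flow} $X_H(x,r)$ is the maximal number of pairwise vertex-disjoint paths of $H$ from $B(x,r)$ to $\{y:|y-x|\geq2r\}$.
\end{definition}

The flow is increasing in $H$. Stopping each path when it first reaches distance $2r$ from $x$, we see that it only depends on the subgraph induced in $B(x,3r)$.

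\subsection{Nested separators}

\begin{proposition}\label{Pdescent}
Let $H$ be a finite graph in $\RR^d$ and $j_0\geq0$ an integer. Set
$$
K=\max_{j\geq j_0}\ \max_{x\in2^j\ZZ^d}X_H(x,2^j),\qquad
M=\max_{x\in2^{j_0}\ZZ^d}\#\big(V(H)\cap B(x,3\cdot2^{j_0})\big).
$$
Then $\tw(H)+1\leq\max(5^dK,M)$.
\end{proposition}

\noindent\textbf{Proof.} Let $\mathcal B$ be a bramble of order larger than $5^dK$. By Theorem~\ref{TST} it is enough to show that its order is at most $M$. Say that $\mathcal B$ is \emph{confined at level $j$} if one of its members lies in $B(x,2^{j+1})$ for some $x\in2^j\ZZ^d$. This holds for large $j$, since $H$ is finite.

Suppose that $\mathcal B$ is confined at level $j+1$, with $j\geq j_0$. So some member lies in $B(x,4\cdot2^j)$, with $x\in2^{j+1}\ZZ^d$. Every member touches this one, and therefore meets $B(x,5\cdot2^j)$. The latter ball is the union of the $5^d$ balls
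$$
B(y,2^j),\qquad y\in x+2^{j+1}\{-2,-1,0,1,2\}^d.
$$
For each such $y$, Menger's theorem gives a set $Y_y$ of at most $K$ vertices meeting every path from $B(y,2^j)$ to $\{z:|z-y|\geq2^{j+1}\}$. The union of the $Y_y$ has at most $5^dK$ vertices, so some member $A\in\mathcal B$ avoids it. Now $A$ meets one of the balls $B(y,2^j)$, is connected, and avoids $Y_y$. Hence $A\subseteq B(y,2^{j+1})$, and $\mathcal B$ is confined at level $j$.

By downward induction, some member lies in $B(x,2^{j_0+1})$ with $x\in2^{j_0}\ZZ^d$. All members then meet $B(x,3\cdot2^{j_0})$, so the order of $\mathcal B$ is at most $M$. \hfill$\Box$

\section{Flows in percolation models}\label{S3}

\subsection{Definition of the setting}

In this section $G$ is bond percolation on $\ZZ^d$, site percolation on $\ZZ^d$, or the \emph{Poisson graph}. The last one has as vertices a Poisson process of intensity $\lambda$ in $\RR^2$, with an edge between points at Euclidean distance at most $1$. We abbreviate $X=X_G$. The three models have the following properties.
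\begin{itemize}
\item[$\bullet$] The law of $G$ is invariant under translations of $\ZZ^d$.
\item[$\bullet$] The subgraphs induced in disjoint balls are independent.
\item[$\bullet$] $\PP[X(0,r)\geq k]\leq\PP[X(0,r)\geq1]^k$ for all integers $k\geq1$.
\end{itemize}
The last one is the van den Berg--Kesten inequality for the disjoint occurrence of increasing events \cite{BK}. For Poisson processes it is proved in \cite{vdB}.

\begin{definition}
Let $L\in\{1,2,\ldots\}\cup\{\infty\}$ and $\delta\in(0,1)$. We say that $\mathbf H(L,\delta)$ holds if $\PP[X(0,r)\geq1]\leq1-\delta$ for all integers $1\leq r\leq L$.
\end{definition}

We assume $\mathbf H(L,\delta)$ for the rest of this section, and set
$$
s=1+\delta,\qquad a=\frac{\ln s}{2\cdot7^d},\qquad b=\ln(1/\delta).
$$

\subsection{Generating series}

Give a weight $s$ to each crossing. For integers $1\leq r\leq L$, summation by parts yields
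\begin{equation}\label{gen}
\EE\big[s^{X(0,r)}\big]=1+\delta\sum_{k\geq1}s^{k-1}\,\PP[X(0,r)\geq k]\leq1+\frac{\delta(1-\delta)}{1-s(1-\delta)}=\frac1\delta.
\end{equation}
We use this to control a large annulus by many small ones.

\begin{lemma}\label{Lshell}
Let $r,R$ be integers with $1\leq r\leq L$ and $t:=R/r\geq6$. For every real $k\geq0$,
$$
\PP[X(0,R)\geq k]\leq\exp\big(-akt+bt^d\big).
$$
\end{lemma}

\noindent\textbf{Proof.} Let $h$ be a multiple of $r$ in $[R,2R-2r]$. There are at least $t-3\geq t/2$ such values. Set $Z_h=\{y\in r\ZZ^d:|y|=h\}$.

Consider a path from $B(0,R)$ to $\{|z|\geq2R\}$, and let $v$ be its first vertex with $|v|\geq h$. Then $|v|\leq h+1$. Rounding each coordinate of $v$ to the nearest multiple of $r$ in $[-h,h]$ gives a point $y\in Z_h$ with $|v-y|\leq r$. The last vertex of the path is at distance at least $2R-h\geq2r$ from $y$. So the path contains a subpath of the kind counted by $X(y,r)$. Disjoint paths give disjoint subpaths, whence
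$$
X(0,R)\leq\sum_{y\in Z_h}X(y,r).
$$
Summing over $h$, we obtain
$$
\frac t2\,X(0,R)\leq\Sigma:=\sum_{y\in r\ZZ^d\cap B(0,2R)}X(y,r).
$$
This sum has at most $(4t+1)^d\leq(7t)^d$ terms. Split it into $7^d$ sums $\Sigma_i$, according to the class of $y$ modulo $7r\ZZ^d$. Within a class the balls $B(y,3r)$ are disjoint, so the terms are independent. By H\"older's inequality and \eqref{gen},
$$
\EE\big[s^{\Sigma/7^d}\big]\leq\prod_i\EE\big[s^{\Sigma_i}\big]^{1/7^d}\leq\delta^{-t^d}.
$$
Markov's inequality for the event $\{\Sigma\geq kt/2\}$ gives the claim. \hfill$\Box$

\subsection{Large deviations}

It remains to choose the thickness of the shells.

\begin{corollary}\label{Ctheta}
Let $\theta\geq12$ be real, and $R$ an integer with $\theta\leq R\leq\theta L$. For every real $k\geq(2b/a)\theta^{d-1}$,
$$
\PP[X(0,R)\geq k]\leq e^{-ak\theta/4}.
$$
\end{corollary}

\noindent\textbf{Proof.} Take $r=\lceil R/\theta\rceil$. Then $1\leq r\leq L$ and $t=R/r\in[\theta/2,\theta]$. We have $bt^d\leq b\theta^{d-1}t\leq akt/2$, and Lemma~\ref{Lshell} applies. \hfill$\Box$

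\begin{proposition}\label{Ptail}
For the lattice models there are $c,C>0$, depending only on $d$ and $\delta$, such that for all integers $R\geq1$ and all real $k\geq C\big(1+(R/L)^{d-1}\big)$,
$$
\PP[X(0,R)\geq k]\leq\exp\big(-ck^{d/(d-1)}\big).
$$
\end{proposition}

\noindent\textbf{Proof.} Set $\theta=\eta k^{1/(d-1)}$, where $\eta>0$ is defined by
$$
\eta^{d-1}=\min\Big(\frac{a}{2b},\frac{1}{2d\,3^{d-1}}\Big).
$$
If $C$ is large enough, then $\theta\geq12$ and $R\leq\theta L$. When $R\geq\theta$, Corollary~\ref{Ctheta} gives the bound with $c=a\eta/4$. When $R<\theta$, each crossing uses a lattice point of norm $R$, so $X(0,R)\leq2d(3R)^{d-1}<k$ and the probability vanishes. \hfill$\Box$

\section{Treewidth in arbitrary dimension}\label{S4}

\begin{theorem}\label{Tgen}
Consider a lattice model with $p\geq p_0$, and write $\alpha=d/(d-1)$.
\begin{itemize}
\item[$(i)$] Under $\mathbf H(L,\delta)$, there are $c,C>0$ depending only on $d,\delta$ such that, for $k\geq C\big(1+(n/L)^{d-1}\big)$,
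$$
\PP[\tw(G_n)<k]\geq\exp\big(-n^de^{-ck^{\alpha}}\big).
$$
\item[$(ii)$] There are $c,C>0$ depending only on $d,p_0$ such that, for $1\leq k\leq cn^{d-1}$,
$$
\PP[\tw(G_n)<k]\leq\exp\big(-n^de^{-Ck^{\alpha}}\big).
$$
\end{itemize}
\end{theorem}

\noindent\textbf{Proof.} $(i)$ We apply Proposition~\ref{Pdescent} to $G_n$ with $j_0=0$, so that $M\leq7^d$. The flow $X_{G_n}(x,2^j)$ vanishes unless $2^j<n$ and $B(x,2^j)$ meets $\Lambda_n$. The set $I$ of pairs $(j,x)$ with $x\in2^j\ZZ^d$ satisfying these two conditions has size at most
$$
\sum_{j\geq0}(4n/2^j)^d\leq2\cdot4^dn^d.
$$
Since $X_{G_n}\leq X$, for $k\geq7^d$ we have $\tw(G_n)<k$ as soon as $X(x,2^j)<k/5^d$ for all $(j,x)\in I$. These events are decreasing. By Proposition~\ref{Ptail}, if $C$ is large, each fails with probability at most $q=e^{-c'k^\alpha}\leq\frac12$, for some $c'=c'(d,\delta)>0$. Harris' inequality gives
$$
\PP[\tw(G_n)<k]\geq(1-q)^{\#I}\geq\exp\big(-4^{d+1}n^dq\big).
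$$
Taking $c=c'/2$ and enlarging $C$ absorbs the factor $4^{d+1}$.

$(ii)$ Let $m$ be the least integer with $\frac{2}{9d}m^{d-1}-1\geq k$. Then $m\leq C'k^{1/(d-1)}$ for some $C'=C'(d)$, and $m\leq n$ if $c$ is small. The box $\Lambda_n$ contains at least $(n/2m)^d$ disjoint cubes with $m^d$ vertices. Each is fully open with probability at least $p_0^{dm^d}$, independently of the others, and a fully open one forces $\tw(G_n)\geq k$. Therefore
$$
-\ln\PP[\tw(G_n)<k]\geq(n/2m)^d\,p_0^{dm^d}\geq n^de^{-Ck^\alpha}.
$$
\hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem~\ref{Thigh}.} The assumption is $\mathbf H(\infty,\delta)$ for some $\delta>0$. Apply $(i)$ with $k$ a large multiple of $(\ln n)^{1/\alpha}$, and $(ii)$ with $k$ a small multiple of it. The two bounds tend to $1$ and $0$ respectively. The last assertion is Lemma~\ref{Asub}. \hfill$\Box$

\section{Critical behavior in the plane}\label{S5}

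From now on $d=2$.

\subsection{The correlation length}

\begin{definition}\label{DefL}
Let $\mathcal C_\ell$ be the event that $[0,3\ell]\times[0,\ell]$ contains an open left-right crossing, and let $\varepsilon_0=\frac13\cdot12^{-14}$. We set
$$
L(p)=\inf\big\{\ell\in\{1,2,\ldots\}:\ \PP_p[\mathcal C_\ell]\geq1-\varepsilon_0\big\}.
$$
\end{definition}

This is Kesten's finite-size correlation length \cite{K87}. By Lemma~\ref{Arsw}, $L(p)=\infty$ exactly when $p\leq p_c$, and there is an absolute constant $\delta>0$ such that
\begin{equation}\label{HL}
\mathbf H\big(L(p)-1,\delta\big)\text{ holds whenever }L(p)\geq2.
\end{equation}

\subsection{Critical clusters}

\noindent\textbf{Proof of Theorem~\ref{Tcrit}.} By \eqref{HL}, $\mathbf H(\infty,\delta)$ holds for $p\leq p_c$. The two inequalities are then Theorem~\ref{Tgen} with $\alpha=2$, and they imply $\tw(G_n)\asymp\sqrt{\ln n}$. It remains to bound from below the treewidth of each large cluster.

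Let $m=\lfloor c_1\sqrt{\ln n}\rfloor$, with $c_1>0$ so small that $p_0^{8m^2}\geq n^{-\varepsilon/2}$. Partition $\Lambda_n$ into rectangular cells having between $m$ and $2m$ vertices on each side. Call a cell \emph{full} if all its sites (in the bond model, all its internal edges) are open. This has probability at least $n^{-\varepsilon/2}$.

Fix $v\in\Lambda_n$. We reveal the cells one at a time, in the bond model together with the edges leaving them. We start with the cell of $v$. At each later step we choose an unrevealed cell which, if it turns out to be full, must lie in the cluster of $v$ in view of what is already revealed. Each cell is thus full with conditional probability at least $n^{-\varepsilon/2}$. If an open path from $v$ leaves the revealed cells, then the first new cell it enters is an allowed choice. So the process continues until the revealed cells contain the cluster of $v$.

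If this cluster has diameter at least $n^\varepsilon$, the process lasts at least $n^\varepsilon/2m$ steps. The probability that this happens while the cluster contains no full cell is at most $\exp(-n^{\varepsilon/2}/2m)$. A full cell has treewidth at least $m$, and a union bound over $v$ concludes. \hfill$\Box$

\subsection{The near-critical window}

We need a lower bound in terms of crossings, given by the usual bramble of crosses.

\begin{lemma}\label{Lcross}
Let $Q\subseteq\Lambda_n$ be a square. Suppose that every set of at most $k$ vertices is avoided by some open left-right crossing of $Q$, and by some open top-bottom crossing of $Q$. Then $\tw(G_n)+1>k$.
\end{lemma}

\noindent\textbf{Proof.} By planarity, every left-right crossing meets every top-bottom crossing. The unions of one crossing of each kind are therefore connected and pairwise intersecting. They form a bramble, whose order exceeds $k$ by assumption. \hfill$\Box$

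\begin{proposition}\label{Pblock}
Let $\ell=L(p)<\infty$, and let $N\geq1$ be an integer with $(2N+1)\ell\leq n-1$. Then
$$
\PP\big[\tw(G_n)+1>N/8\big]\geq1-2N2^{-N}.
$$
\end{proposition}

\noindent\textbf{Proof.} After a translation we work in $Q=[0,(2N+1)\ell]^2$. To each vertex $z$ of the coarse grid $\{0,\ldots,N\}^2$ attach the square $Q_z=2\ell z+[0,\ell]^2$. To each coarse bond $zz'$ attach the convex hull $R_{zz'}$ of $Q_z\cup Q_{z'}$, a rectangle with sides $3\ell$ and $\ell$. Call the bond \emph{good} if $R_{zz'}$ has an open crossing in the long direction, and both $Q_z$ and $Q_{z'}$ have an open crossing in the perpendicular direction. Otherwise call it \emph{bad}.

A bond is bad with probability at most $3\varepsilon_0=12^{-14}$. Bonds without common endpoints have disjoint rectangles, so their states are independent. The long crossings attached to two adjacent good bonds are connected inside their common square. Hence a coarse crossing by good bonds yields an open crossing of $Q$ in the same direction, contained in the rectangles of these bonds.

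Consider a self-avoiding dual path going across the coarse grid from bottom to top. It cuts some number $m>N$ of coarse bonds, and there are at most $N3^m$ such paths for given $m$. Each bond is adjacent to at most $6$ others, so any set of at least $m/2$ bonds contains at least $m/14$ pairwise non-adjacent ones. The probability that at least half of the bonds cut by a given path are bad is thus at most $2^m12^{-m}$. We sum over the paths and over both directions. With probability at least $1-2N2^{-N}$, every dual crossing cuts more than $N/2$ good bonds.

Assume this, and let $S$ be a set of at most $N/8$ vertices. A vertex lies in at most $4$ rectangles, so at most $N/2$ rectangles meet $S$. Every dual crossing then cuts a good bond whose rectangle avoids $S$. By planar duality, such bonds contain a coarse crossing in each direction. So $Q$ has open crossings avoiding $S$ in both directions, and Lemma~\ref{Lcross} applies. \hfill$\Box$

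\medskip

\noindent\textbf{Proof of the first part of Theorem~\ref{Tnear}.} Write $L=L(p_n)$. If $L=1$, the upper bound follows from $\tw(G_n)\leq n$. Otherwise we use \eqref{HL} and Theorem~\ref{Tgen}$(i)$, with $k$ a large multiple of $\sqrt{\ln n}+n/L$.

For the lower bound, Theorem~\ref{Tgen}$(ii)$ gives $\tw(G_n)\geq c\sqrt{\ln n}$ with probability tending to $1$, uniformly in $p\geq p_0$. This suffices when $n/L\leq\sqrt{\ln n}$. When $n/L>\sqrt{\ln n}$ and $n$ is large, we apply Proposition~\ref{Pblock} with $N=\lfloor n/4L\rfloor$, which tends to infinity. \hfill$\Box$

\section{Large volume asymptotics}\label{S6}

\subsection{The supercritical phase}

We fix $p>p_c$ and prove the second part of Theorem~\ref{Tnear}. Let $F_n$ be the maximal number of vertex-disjoint left-right crossings of $G_n$. By Menger's theorem, it is the least size of a vertex set meeting all such crossings.

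\subsubsection{A dual metric}

Let $\mathbb F=\ZZ^2+(\frac12,\frac12)$ be the set of centers of faces. A \emph{route} is a polygonal curve made of steps of two kinds.
\begin{itemize}
\item[$\bullet$] A \emph{free step} is the segment between the centers of two adjacent faces whose common edge is not in $G$.
\item[$\bullet$] A \emph{paid step} goes from the center of a face to one of its corners $v$, and then to the center of another face at $v$. We call $v$ a \emph{pivot}.
\end{itemize}
A route can meet the drawing of $G$ only at its pivots. Its \emph{cost} is the number of paid steps, and $T(x,y)$ denotes the least cost of a route from $x$ to $y$. This is a stationary and ergodic pseudometric on $\mathbb F$, with $T(x,y)\leq\|x-y\|_1$.

By the subadditive ergodic theorem \cite{King}, $T(x,x+mz)/m$ converges in $L^1$ to a constant $\mu(z)$ for each $z\in\ZZ^2$. The function $\mu$ extends to a seminorm which is invariant under the symmetries of the square. Set $\nu=\mu((0,1))$. Convexity and reflection symmetry give $\mu(z)\geq\nu|z_2|$. We fix $\varepsilon>0$ for the rest of the proof.

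\subsubsection{Lower bound}

With probability tending to $1$,
\begin{equation}\label{Tlow}
T(x,y)\geq\nu|x_2-y_2|-\varepsilon n\qquad\text{for all }x,y\in\mathbb F\cap[0,n+1]^2.
\end{equation}
Indeed, since $T$ is Lipschitz, it is enough to check this, with $\varepsilon/2$ in place of $\varepsilon$, on a subgrid of mesh $\lfloor n/A\rfloor$ for a large constant $A$. This involves a bounded number of pairs, and the convergence above applies to each of them.

Assume \eqref{Tlow}, and let $S$ meet all left-right crossings of $G_n$. By planar duality, some dual path goes from a face just below $\Lambda_n$ to a face just above it, and cuts no edge of $G_n-S$. Each edge that it cuts either is not in $G$ or has an endpoint in $S$. In the second case, replace the dual step by a paid step through this endpoint. If a pivot occurs more than once, short-cut the route between its first and last occurrence. We get a route of cost at most $\#S$, so $\#S\geq(\nu-\varepsilon)n$.

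The same holds for top-bottom crossings. Hence $F_n\geq(\nu-\varepsilon)n$, and Lemma~\ref{Lcross} gives $\tw(G_n)\geq(\nu-\varepsilon)n-2$.

\subsubsection{Upper bound}

We sweep the box with a separator which moves by local changes. Choose $m$ with $\EE[T(x,x+(0,m))]\leq(\nu+\varepsilon)m$. By monotone convergence we can choose an integer $D\geq m+1$ so that the least cost among routes staying in $B(x,D)$ has mean at most $(\nu+2\varepsilon)m$. This restricted cost is at most $m$.

For $(i,j)\in\ZZ^2$, set $x_{i,j}=(im+\frac12,jm+\frac12)$. Let $\pi_{i,j}$ be a cheapest route from $x_{i,j}$ to $x_{i,j+1}$ inside $B(x_{i,j},D)$. Let $\gamma_{i,j}$ be the bi-infinite route which
\begin{itemize}
\item[$\bullet$] follows the pieces $\pi_{i+1,j'}$ for $j'<j$,
\item[$\bullet$] goes horizontally from $x_{i+1,j}$ to $x_{i,j}$ in $m$ paid steps,
\item[$\bullet$] follows the pieces $\pi_{i,j'}$ for $j'\geq j$.
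\end{itemize}
Let $S_{i,j}$ be the set of its pivots in $\Lambda_n$.

Only $n/m+O(1)$ pieces contribute to $S_{i,j}$. Their costs are bounded, and have a bounded range of dependence in $j'$. Splitting them into residue classes and applying Hoeffding's inequality, we find that $\#S_{i,j}>(\nu+3\varepsilon)n$ has exponentially small probability. Moreover, $S_{i,j}$ is empty when $|i|$ exceeds a constant times $n$, and it stops changing with $j$ when $|j|$ does. By a union bound, with probability tending to $1$,
\begin{equation}\label{Sup}
\#S_{i,j}\leq(\nu+3\varepsilon)n\qquad\text{for all }(i,j)\in\ZZ^2.
\end{equation}

For a point $v\notin\gamma_{i,j}$, let $\sigma_{i,j}(v)\in\{0,1\}$ be the parity of the number of times $\gamma_{i,j}$ crosses a generic half-line going from $v$ to the left. It is locally constant off $\gamma_{i,j}$, hence constant on each connected subgraph of $G_n-S_{i,j}$. Taking $im$ close to $n/2$, we see that $S_{i,j}$ meets all left-right crossings. So $F_n\leq(\nu+3\varepsilon)n$.

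Now assume \eqref{Sup}, and suppose that $G_n$ has a bramble $\mathcal B$ of order larger than $(\nu+3\varepsilon)n+(4D+1)^2$. Some members avoid $S_{i,j}$, and they pairwise touch. Thus $\sigma_{i,j}$ takes a common value $\sigma_{i,j}(\mathcal B)$ on all of them. We make two observations.
\begin{itemize}
\item[$\bullet$] The routes $\gamma_{i,j}$ and $\gamma_{i,j+1}$ differ by a closed curve contained in $W=B(x_{i,j},2D)$. Outside $W$ they have the same pivots and the same parity function. Some member of $\mathcal B$ avoids $S_{i,j}\cup W$, so $\sigma_{i,j}(\mathcal B)=\sigma_{i,j+1}(\mathcal B)$.
\item[$\bullet$] For $j$ large, $\gamma_{i,j}$ and $\gamma_{i+1,-j}$ coincide in a horizontal strip containing $\Lambda_n$. So $\sigma_{i,j}(\mathcal B)=\sigma_{i+1,-j}(\mathcal B)$.
\end{itemize}
It follows that $\sigma_{i,j}(\mathcal B)$ does not depend on $(i,j)$. But it equals $1$ when $\gamma_{i,j}$ lies to the left of $\Lambda_n$, and $0$ when $\gamma_{i,j}$ lies to the right. This contradiction and Theorem~\ref{TST} show that
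$$
\tw(G_n)+1\leq(\nu+3\varepsilon)n+(4D+1)^2.
$$

As $\varepsilon$ is arbitrary, both $\tw(G_n)/n$ and $F_n/n$ converge to $\nu$ in probability. The first part of Theorem~\ref{Tnear} shows that $\nu$ is positive, and comparable to $1/L(p)$. \hfill$\Box$

\subsection{Random geometric graphs}

\noindent\textbf{Proof of Theorem~\ref{Trgg}.} We first replace $N$ by a Poisson number of points with mean $N$. After rescaling by $1/\rho$, we obtain the restriction $H$ of the Poisson graph of intensity $\lambda=\rho^2\leq\lambda_c$ to a square of area $N/\lambda$. By Lemma~\ref{Abool}, $\mathbf H(\infty,\delta)$ holds for some $\delta>0$. Fix $\varepsilon\in(0,1)$ and set
$$
\kappa=\frac{\ln N}{\ln\ln N},\qquad\theta=(\ln\ln N)^2.
$$

We apply Proposition~\ref{Pdescent} with $j_0$ such that $\theta\leq2^{j_0}<2\theta$. For large $N$ and every $j\geq j_0$, Corollary~\ref{Ctheta} gives
$$
\PP\big[X(x,2^j)\geq\kappa/25\big]\leq e^{-a\kappa\theta/100}=N^{-(a/100)\ln\ln N}.
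$$
Only $O(N)$ pairs $(j,x)$ can have $X_H(x,2^j)\neq0$. So $25K\leq\kappa$ with probability tending to $1$.

The number of points in $B(x,3\cdot2^{j_0})$ is Poisson, with mean $u\leq144\lambda\theta^2$. It is at least $k=(1+\varepsilon)\kappa$ with probability at most $(eu/k)^k=N^{-1-\varepsilon+o(1)}$. A union bound over $O(N)$ balls gives $M\leq(1+\varepsilon)\kappa$. Therefore $\tw(H)\leq(1+\varepsilon)\kappa$ with probability tending to $1$.

Conversely, the domain contains of order $N$ disjoint squares of side $\frac12$. Each contains at least $k=\lceil(1-\varepsilon)\kappa\rceil$ points with probability at least
$$
e^{-\lambda/4}(\lambda/4k)^k=N^{-1+\varepsilon+o(1)},
$$
independently of the others. With probability tending to $1$ one of them does. Its points form a clique, so $\tw(H)\geq k-1$.

Finally, adding points cannot decrease the treewidth. A Poisson variable of mean $N$ is at least $N$, and is at most $N$, each with probability tending to $\frac12$. So the probability of each of the two deviations for exactly $N$ points is at most $2+o(1)$ times its Poisson counterpart. \hfill$\Box$

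\subsection{Addendum: computing on critical clusters}

For site percolation, the graph state associated with $G_n$ is the faulty cluster state of \cite{Browne}. That paper takes the entanglement width as order parameter, and shows that it is $O(\ln n)$ for $p<p_c$ and at least of order $n$ for $p>p_c$.

\begin{corollary}\label{Calgo}
Let $d=2$ and $p_n\in[p_0,1]$. The following hold with probability tending to $1$.
\begin{itemize}
\item[$(i)$] The entanglement width of the graph state of $G_n$ has order $\sqrt{\ln n}+n/L(p_n)$.
\item[$(ii)$] If $L(p_n)\geq n/\ln n$, in particular if $p_n=p_c$, every one-way quantum computation on this state can be simulated by a randomized classical algorithm in time polynomial in $n$.
\item[$(iii)$] If $p_n\leq p_c$, the partition function of any nearest-neighbor spin system on $G_n$ with a fixed number of states can be computed exactly with $n^2e^{O(\sqrt{\ln n})}$ arithmetic operations.
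\end{itemize}
\end{corollary}

\noindent\textbf{Proof.} The entanglement width of a graph state is the rank-width of the graph \cite{VMDB}. For planar graphs, rank-width and treewidth are bounded by affine functions of each other \cite{Oum,FOT}. This gives $(i)$ by Theorem~\ref{Tnear}.

A one-way computation on a graph $H$ can be simulated in randomized time $(\#V(H))^{O(1)}e^{O(\tw(H))}$, see \cite{MS}. In case $(ii)$ we have $\tw(G_n)=O(\ln n)$.

For $(iii)$, a tree decomposition of width at most $5\tw(G_n)+4$ can be found in time $n^2e^{O(\tw(G_n))}$, see \cite{Bod}. We then sum out the spins bag by bag. \hfill$\Box$

\appendix

\section{Crossing estimates}\label{AppA}

The three lemmas below are classical. We state them in the form used above.

\begin{lemma}\label{Asub}
For bond or site percolation on $\ZZ^d$ with $p<p_c$, $\mathbf H(\infty,\delta)$ holds for some $\delta>0$.
\end{lemma}

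Indeed, the probability of an open path from the origin to distance $r$ decays exponentially in $r$, see \cite{Men,AB}. Hence $\PP[X(0,r)\geq1]\to0$. For each fixed $r$ this probability is less than $1$, because $p<1$.

\begin{lemma}\label{Arsw}
Consider bond or site percolation on $\ZZ^2$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all $p$ and all integers $r\geq1$,
$$
\PP_p[\mathcal C_r]\leq1-\varepsilon\quad\Longrightarrow\quad\PP_p[X(0,r)\geq1]\leq1-\delta.
$$
Moreover, $L(p)<\infty$ if and only if $p>p_c$.
\end{lemma}

The first assertion is the Russo--Seymour--Welsh theorem \cite{Rus,SW} for closed paths in the dual or matching lattice, see \cite[Chapter 6]{K82}. If $\mathcal C_r$ fails, there is a closed crossing in the short direction. The theorem converts a lower bound on the probability of this event into a lower bound for closed crossings in the long direction, for any fixed aspect ratio. By Harris' inequality, four such crossings form a closed circuit in the annulus with probability bounded below. For bounded $r$ one can argue directly: the hypothesis forces $1-p\geq\varepsilon/(3r+1)$, and it is enough to close all of $B(0,2r)$.

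The second assertion is the finite-size criterion \cite[Chapter 5]{K82}. For $p>p_c$ we have $\PP_p[\mathcal C_\ell]\to1$. Conversely, if $\PP_p[\mathcal C_\ell]\geq1-\varepsilon_0$, then $\PP_{p'}[\mathcal C_\ell]\geq1-2\varepsilon_0$ for some $p'<p$. A Peierls argument then shows that the good bonds of Proposition~\ref{Pblock} percolate at $p'$, so $p>p_c$.

\begin{lemma}\label{Abool}
For the Poisson graph with intensity $\lambda\leq\lambda_c$, $\mathbf H(\infty,\delta)$ holds for some $\delta>0$.
\end{lemma}

By monotonicity we may take $\lambda=\lambda_c$. Consider the union of the closed discs of radius $\frac12$ centered at the points. By \cite[Theorem 1.1(ii)]{ATT}, there is $c>0$ such that, for all $r\geq1$, this set crosses a rectangle with sides $r$ and $4r$ in the short direction with probability at most $1-c$. A path counted by $X(0,r)$ produces such a crossing in one of the four rectangles covering the annulus. The Harris inequality for Poisson processes \cite{MR} gives $\PP[X(0,r)=0]\geq c^4$.

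\begin{thebibliography}{99}

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira, \emph{Sharpness of the phase transition for continuum percolation in $\RR^2$}, Probab. Theory Related Fields \textbf{172} (2018), 525--581.

\bibitem{Aiz} M.~Aizenman, \emph{On the number of incipient spanning clusters}, Nuclear Phys. B \textbf{485} (1997), 551--582.

\bibitem{AB} M.~Aizenman and D.~Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys. \textbf{108} (1987), 489--526.

\bibitem{vdB} J.~van den Berg, \emph{A note on disjoint-occurrence inequalities for marked Poisson point processes}, J. Appl. Probab. \textbf{33} (1996), 420--426.

\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{Bod} H.~Bodlaender, P.~Drange, M.~Dregi, F.~Fomin, D.~Lokshtanov and M.~Pilipczuk, \emph{A $c^kn$ 5-approximation algorithm for treewidth}, SIAM J. Comput. \textbf{45} (2016), 317--378.

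\bibitem{BCKS} C.~Borgs, J.~Chayes, H.~Kesten and J.~Spencer, \emph{Uniform boundedness of critical crossing probabilities implies hyperscaling}, Random Structures Algorithms \textbf{15} (1999), 368--413.

\bibitem{Browne} D.~Browne, M.~Elliott, S.~Flammia, S.~Merkel, A.~Miyake and A.~Short, \emph{Phase transition of computational power in the resource states for one-way quantum computation}, New J. Phys. \textbf{10} (2008), 023010.

\bibitem{BRS} K.~Buchin, C.~Rehs and T.~Scheele, \emph{Geometric spanners of bounded tree-width}, arXiv:2412.06316.

\bibitem{CCD} J.~Chayes, L.~Chayes and R.~Durrett, \emph{Critical behavior of the two-dimensional first passage time}, J. Stat. Phys. \textbf{45} (1986), 933--951.

\bibitem{FOT} F.~Fomin, S.~Oum and D.~Thilikos, \emph{Rank-width and tree-width of $H$-minor-free graphs}, European J. Combin. \textbf{31} (2010), 1617--1628.

\bibitem{FJ} N.~Fricke and W.~Janke, \emph{Asymptotic scaling behavior of self-avoiding walks on critical percolation clusters}, Phys. Rev. Lett. \textbf{113} (2014), 255701.

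\bibitem{GAMK} Y.~Gefen, A.~Aharony, B.~Mandelbrot and S.~Kirkpatrick, \emph{Solvable fractal family, and its possible relation to the backbone at percolation}, Phys. Rev. Lett. \textbf{47} (1981), 1771--1774.

\bibitem{GK} G.~Grimmett and H.~Kesten, \emph{First-passage percolation, network flows and electrical resistances}, Z. Wahrsch. Verw. Gebiete \textbf{66} (1984), 335--366.

\bibitem{K82} H.~Kesten, \emph{Percolation theory for mathematicians}, Birkh\"auser, 1982.

\bibitem{K87} H.~Kesten, \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys. \textbf{109} (1987), 109--156.

\bibitem{King} J.~Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{LM} A.~Li and T.~M\"uller, \emph{On the treewidth of random geometric graphs and percolated grids}, Adv. in Appl. Probab. \textbf{49} (2017), 49--60.

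\bibitem{MS} I.~Markov and Y.~Shi, \emph{Simulating quantum computation by contracting tensor networks}, SIAM J. Comput. \textbf{38} (2008), 963--981.

\bibitem{MR} R.~Meester and R.~Roy, \emph{Continuum percolation}, Cambridge University Press, 1996.

\bibitem{Men} M.~Menshikov, \emph{Coincidence of critical points in percolation problems}, Soviet Math. Dokl. \textbf{33} (1986), 856--859.

\bibitem{MP} D.~Mitsche and G.~Perarnau, \emph{On treewidth and related parameters of random geometric graphs}, SIAM J. Discrete Math. \textbf{31} (2017), 1328--1354.

\bibitem{Oum} S.~Oum, \emph{Rank-width is less than or equal to branch-width}, J. Graph Theory \textbf{57} (2008), 239--244.

\bibitem{RS} N.~Robertson and P.~Seymour, \emph{Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms \textbf{7} (1986), 309--322.

\bibitem{Rus} L.~Russo, \emph{A note on percolation}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 39--48.

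\bibitem{ST} P.~Seymour and R.~Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B \textbf{58} (1993), 22--33.

\bibitem{SW} P.~Seymour and D.~Welsh, \emph{Percolation probabilities on the square lattice}, Ann. Discrete Math. \textbf{3} (1978), 227--245.

\bibitem{VMDB} M.~Van den Nest, A.~Miyake, W.~D\"ur and H.~Briegel, \emph{Universal resources for measurement-based quantum computation}, Phys. Rev. Lett. \textbf{97} (2006), 150504.

\end{thebibliography}

\end{document}
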